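# Detection thresholds for rarely sampled smooth surfaces in uniform clutter and white noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many of $n$ points in $[0,1]^d$ must come from an unknown $k$-dimensional surface of Hölder smoothness $\alpha$ for the surface to be detectable among uniform points. For every $\alpha>1$ and $k<d$ the answer is, up to constants,
$$n^{\min\{k/(k+\alpha(d-k)),\,1/2\}},$$
except when $\alpha$ is an integer and $k=\alpha(d-k)$. There the threshold is smaller than $\sqrt n$ by a logarithmic factor, which we find exactly for sampling densities that are bounded above. It equals $\sqrt n/(\log n)^{1/4}$ for surfaces of bounded curvature in $\mathbb R^3$. For Lipschitz surfaces in $\mathbb R^4$ it equals $\sqrt{n/(\log n\log\log n)}$. The best rate previously known is therefore optimal for $k<\alpha(d-k)$ and $\alpha>1$, and suboptimal for $k>\alpha(d-k)$. We also find the threshold for surfaces of positive thickness, in point clouds and in Gaussian white noise.

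## 1 Introduction

### 1.1 Point clouds with a hidden surface

Suppose that a cloud of $n$ points in the unit cube looks uniform, but about $s$ of the points were drawn from a smooth surface of unknown position and shape. We ask how large $s$ must be for some test to notice the surface. This is a basic model for finding tracks, filaments and sheets in clutter. The difficulty is that a flexible surface passes through many points even when the cloud is pure noise.

This paper finds the minimax order of $s$ in every dimension and codimension. Table 1 gives examples.

| object | $(k,d,\alpha)$ | rate known for the scan | minimax rate |
|---|---|---|---|
| surface in $\mathbb R^4$ | $(2,4,2)$ | $n^{1/3}$ | $n^{1/3}$ |
| surface in $\mathbb R^3$ | $(2,3,3)$ | $n^{2/5}$ | $n^{2/5}$ |
| surface in $\mathbb R^3$ | $(2,3,2)$ | $n^{1/2}$ | $n^{1/2}(\log n)^{-1/4}$ |
| surface in $\mathbb R^4$ | $(2,4,1)$ | $n^{1/2}$ | $n^{1/2}(\log n\log\log n)^{-1/2}$ |
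| hypersurface in $\mathbb R^4$ | $(3,4,2)$ | $n^{3/5}$ | $n^{1/2}$ |

*Table 1: Number of points needed on a surface of zero thickness, in the setting of Section 1.3.*

### 1.2 Existing results and higher-dimensional surfaces

The standard test is the scan, which computes the largest number of points on any surface in the class (Arias-Castro, Donoho, Huo and Tovey, 2005). For planar curves with $1<\alpha\le2$, Arias-Castro, Donoho and Huo (2006) identify the threshold $n^{1/(1+\alpha)}$ and attain it with a fast algorithm.

Arias-Castro, Efros and Levi (2010) treat general $(k,d,\alpha)$. They show that the null value of the scan has order $n^\rho\vee n\eta^{d-k}$, where $\eta$ is the thickness of the surface and
$$\rho=\frac{k}{k+\alpha(d-k)}.$$
Hence the scan detects a large enough multiple of that many points, and they describe this as the best known rate. The null value of one statistic does not limit other tests. To our knowledge, no matching minimax lower bound was available for $k\ge2$.

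The same gap appears in Gaussian noise. Arias-Castro, Candès and Durand (2011) analyze the scan for tubes around submanifolds and point out the difficulty of sharp lower bounds for these thin clusters. Their bound for curves of bounded curvature misses the rate of the scan by a logarithmic factor to the power $3/2$. For planar lattice paths, averaging can beat the scan by a logarithmic factor (Arias-Castro, Candès, Helgason and Zeitouni, 2008), even if the starting point is unknown (Chatterjee and Zeitouni, 2018).

### 1.3 Setting

Fix integers $k,m\ge1$, put $d=k+m$, and fix $\alpha\ge1$, $\beta>0$ and $B\ge2$. We write $|\cdot|$ for the sup norm of a vector and for the Lebesgue measure of a set.

Let $\bar\alpha=\lceil\alpha\rceil-1$. The class $\mathcal H$ consists of the functions $f:[0,1]^k\to[0,1]^m$ whose derivatives of orders $1,\dots,\bar\alpha$ are bounded by $\beta$, and whose derivatives of order $\bar\alpha$ are $(\alpha-\bar\alpha)$-Hölder with constant $\beta$. Thus $\alpha=1$ means Lipschitz and $\alpha=2$ means Lipschitz gradient.

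A *signal of thickness $\eta\ge0$* is the law $\nu$ of a point $(X,X')\in[0,1]^k\times[0,1]^m$ such that $X$ has density at most $B$ and $|X'-f(X)|\le\eta$ for some $f\in\mathcal H$. A signal is *uniform* if it is the uniform law on this tube. For $\eta=0$, uniform may refer either to $X$ or to surface area. Uniform signals are the ones considered by Arias-Castro, Efros and Levi (2010), and they belong to our class once $B$ is large enough.

We consider two models.

- **Point cloud.** We observe $n$ independent points with law $(1-\varepsilon)\mathrm{Unif}[0,1]^d+\varepsilon\nu$. Put $s=n\varepsilon$ and $A=\varepsilon\sqrt n$. Put $Y(S)=(N(S)-n|S|)/\sqrt n$, where $N(S)$ counts the points in $S$.
- **White noise.** We observe $Y(S)=A\nu(S)+W(S)$ for $S\subset[0,1]^d$, where $W$ is standard white noise.

The null hypothesis is $A=0$. The minimax risk $R$ is the infimum over tests of the type I error plus the largest type II error over signals of thickness $\eta$.

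### 1.4 Method description

#### 1.4.1 Scanning tubes

Our first test rejects when $Y(S)\ge A/8$ for some tube $S$ around an element of a net of $\mathcal H$. What matters is the width of the tubes. Depending on $(k,d,\alpha)$, the best width is either a constant or the finest resolution of the data.

When $k=\alpha m$, all widths perform alike at first sight. For integer $\alpha$, however, each surface is unusually flat at some scale, a phenomenon familiar from Dorronsoro (1985). Scanning over the scales gains a logarithmic factor.

#### 1.4.2 Iterated quadratic forms

For Lipschitz surfaces with $k=m\le2$ we combine weak evidence from many scales. We count pairs of nearby cells whose displacement is nearly parallel to a candidate tangent plane, and then repeat this operation on the resulting statistics. Iterating quadratic forms is the idea of Chatterjee and Zeitouni (2018), who were motivated by Lacoin (2010). We let the allowed angle depend on the scale, which produces the factor $\log\log n$ when $k=2$.

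### 1.5 Asymptotic power analysis

The main work is the lower bound. We draw a random surface and bound the joint density of its heights at any $p$ points, using a tree that records their distances. This is a form of local nondeterminism (Berman, 1973).

The usual bound involves only nearest neighbors and loses logarithms. Ours also uses the length of time, measured in scales, during which a point has been isolated. This makes the sum over trees sharp for every $p$. For surfaces of zero thickness we also truncate the second moment, in the manner of Ingster (1997), to exclude samples with unusually tight clusters.

## 2 Power Analysis for Hölder Surfaces

### 2.1 Calibration

In white noise, let $\eta\downarrow0$ and set $r=\eta$. For point clouds, let $n\to\infty$ and $\eta=\eta_n\to0$, and set
$$r=\max\{\eta,r_n\},\qquad r_n=n^{-\alpha/(k+\alpha m)}.$$
Define
$$\kappa=\alpha m-k,\qquad L=\lceil\alpha^{-1}\log_2(1/r)\rceil .$$
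We call the parameters *critical* if $\kappa=0$ and $\alpha$ is an integer. In that case put
$$\Gamma=\begin{cases}L&\alpha=1,\ k=m=1,\\ L\log L&\alpha=1,\ k=m=2,\\ L^{m/2}&\text{otherwise.}\end{cases}$$
The threshold is
$$A_*=\begin{cases}r^{\kappa/(2\alpha)}&\kappa>0,\\ \Gamma^{-1/2}&\text{critical parameters},\\ 1&\text{all other cases.}\end{cases}$$

### 2.2 Asymptotic power of the tests

**Theorem 1.** *In either model, for every $\gamma>0$ there is $C$ such that $A\ge CA_*$ implies $R\le\gamma$ for all sufficiently small $r$.*

### 2.3 Asymptotic powerlessness of all tests

**Theorem 2.** *Consider either model, excluding point clouds for which $\alpha=1$, $k<m$ and $\eta<r_n$. For every $\gamma>0$ there is $c>0$ such that $A\le cA_*$ implies $R\ge1-\gamma$ for all sufficiently small $r$.*

*For non-critical parameters, the conclusion holds even if only uniform signals are allowed. For critical parameters, it holds for uniform signals with $L^{-(m+1)/2}$ in place of $A_*$.*

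### 2.4 Phase transition

The threshold number of points is $s_*=\sqrt n\,A_*$. For $\eta=0$ and $\alpha>1$, the theorems give
$$s_*\asymp\begin{cases}\sqrt n\,(\log n)^{-(d-k)/4}&\text{for critical parameters},\\ n^{\min\{\rho,1/2\}}&\text{otherwise.}\end{cases}$$
For $\kappa>0$ and $\eta\ge r_n$ they give $s_*\asymp(n\eta^{m-k/\alpha})^{1/2}$. This is smaller than the earlier rate $n\eta^m$ whenever $\eta\gg r_n$.

In white noise, the usual signal strength is $\Lambda=A\|\nu\|_2$, which has order $A\eta^{-m/2}$ for a uniform signal. For non-critical parameters its threshold is
$$\Lambda_*\asymp\eta^{-\min\{k/\alpha,\,m\}/2}.$$
In the continuous model, this removes the logarithmic gap of Arias-Castro, Candès and Durand (2011) for curves of bounded curvature and extends their result to all dimensions.

## 3 Discussion

### 3.1 Uneven sampling at critical parameters

At critical parameters, our least favorable signal avoids a small part of the surface. This is allowed because the sampling density is only bounded above. If sampling must be exactly uniform, the theorems place the threshold for $A$ between constant multiples of $L^{-(m+1)/2}$ and $\Gamma^{-1/2}$. So $n^\rho$ is still not the minimax rate, but we do not determine the logarithmic factor for that smaller class.

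### 3.2 Lipschitz surfaces of high codimension

In the case excluded from Theorem 2, we determine only the exponent. The Lipschitz class contains a Hölder class of every order $\alpha'\in(1,2)$. Applying Theorem 2 to these classes and letting $\alpha'\downarrow1$ gives $n^{k/d-o(1)}\le s_*\le Cn^{k/d}$.

## 4 Technical Lemmas

### Overview and notation

Lemmas 1–3 serve Theorem 1, and Lemmas 4–7 serve Theorem 2. The constants $c,C>0$ depend only on $d,\alpha,\beta,B,\gamma$ and may change between lines. We take $L$ large.

We use $r\asymp2^{-\alpha L}$. For point clouds $n\ge c2^{(k+\alpha m)L}$, and the two sides have the same order when $r=r_n$. A dyadic cube of generation $j$ has side $2^{-j}$.

We use three published results.

- The class $\mathcal H$ has a sup-norm net of radius $\sigma$ with at most $\exp(C\sigma^{-k/\alpha})$ elements (Kolmogorov and Tikhomirov, 1961).
- Consider a bounded jet of order $\bar\alpha$ on a closed set, whose Taylor remainder for each derivative of order $q$ is $O(|x-y|^{\alpha-q})$. It extends to an $\alpha$-Hölder function on $\mathbb R^k$, and the norm grows by a factor independent of the set (Whitney's theorem; Stein, 1970, Chapter VI, Theorem 4).
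- An affine section of codimension $p$ of a unit cube has volume at most $2^{p/2}$ (Ball, 1989, together with Brunn's principle).

For integer $\alpha$, Whitney's theorem and a cutoff extend each $f\in\mathcal H$ to a function of period $2$ with bounded weak derivatives up to order $\alpha$. Its Fourier coefficients satisfy
$$|\hat f(0)|^2+\sum_{\xi\in\mathbb Z^k}|\xi|^{2\alpha}|\hat f(\xi)|^2\le C.\tag{1}$$

### 4.1 Scanning and flatness

The first lemma bounds the risk of a scan over tubes of several widths.

**Lemma 1.** *Let $\mathcal H$ be a finite union of classes $\mathcal H_u$. Suppose that $\mathcal H_u$ has an $L^2$-net of radius $\sigma_u\in[r,c]$ with at most $e^{M_u}$ elements. Then*
$$R\le2\sum_u\exp\big\{M_u-c\min(A^2\sigma_u^{-m},A\sqrt n)\big\}.$$
*In white noise the second entry of the minimum is omitted.*

*Proof.* For $g$ in the $u$-th net, let $S_g=\{(x,x')\in[0,1]^d:|x'-g(x)|\le C\sigma_u\}$. Then $|S_g|\le C\sigma_u^m\le1/4$. If $\|f-g\|_2\le\sigma_u$, Markov's inequality and the density bound give $\nu(S_g)\ge1/2$, so $\mathbb EY(S_g)\ge A/4$.

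Reject when some $Y(S_g)\ge A/8$. For point clouds, apply Bernstein's inequality to $\mathrm{Bin}(n,|S_g|)$ and $\mathrm{Bin}(n,|S_g|+\varepsilon/4)$. In white noise, apply the Gaussian tail bound. A union bound under the null completes the proof. ∎

For integer $\alpha$, the next lemma improves the radius of the net by a factor $\sqrt L$.

**Lemma 2.** *Let $\alpha$ be an integer. Then $\mathcal H=\bigcup_{L/4\le j\le L/2}\mathcal H_j$, where $\mathcal H_j$ has an $L^2$-net of radius $C2^{-\alpha j}L^{-1/2}$ with at most $\exp(C2^{kj})$ elements.*

*Proof.* We have $\sum_j4^{\alpha j}\min(1,2^{-j}|\xi|)^{2\alpha+2}\le C|\xi|^{2\alpha}$. By (1), each $f$ therefore has some $j\in[L/4,L/2]$ with
$$\sum_\xi|\hat f(\xi)|^2\min(1,2^{-j}|\xi|)^{2\alpha+2}\le\sigma^2,\qquad\sigma=C2^{-\alpha j}L^{-1/2}.$$
Let this inequality define $\mathcal H_j$. Discarding the frequencies $|\xi|>2^j$ costs at most $C\sigma$ in $L^2$.

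The coefficients with $0<|\xi|\le2^j$ lie in an ellipsoid with semiaxes $\sigma(2^j/|\xi|)^{\alpha+1}\ge\sigma$. By volume comparison, the logarithm of its covering number at radius $\sigma$ is at most
$$C\sum_{0<|\xi|\le2^j}\log(3\cdot2^j/|\xi|)\le C2^{kj}.$$
Discretizing $\hat f(0)$ adds at most $CL\le2^{kj}$. ∎

The next lemma finds a patch of a Lipschitz surface whose slope drifts by about $\sqrt{i/L}$ over $i$ generations. Let $\theta_i$ be the largest power of two not exceeding $\sqrt{i/L}$, and put $\omega_i=\theta_i^{-k}$.

**Lemma 3.** *Let $\alpha=1$, and let $I_0,\dots,I_{T-1}$ be nonempty subsets of $\{1,\dots,L\}$. For each signal there exist*

- *an integer $J\in[L/8,L/4]$ and a dyadic cube $Q_0$ of generation $J$,*
- *a matrix $G$ with entries in $L^{-1}\mathbb Z\cap[-C,C]$,*
- *a set $\Omega\subset Q_0$ with $|\Omega|\ge|Q_0|/(4B)$, on which the density of $X$ is at least $1/2$,*

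*with the following property. Call $i\in I_t$ flat for $x$ if $f(x)-Gx$ differs from its mean over the generation-$(J+i)$ cube containing $x$ by at most $C2^{t/2}\theta_i2^{-J-i}$. Then, for all $x\in\Omega$ and $t<T$, the flat indices carry at least half of the weight $\Gamma_t=\sum_{i\in I_t}\omega_i$.*

*Proof.* Let $f^j$ be the Gaussian smoothing of $f$ with Fourier multiplier $\exp(-4^{-j}\|\xi\|_2^2)$. On each generation-$J$ cube, let $G$ be the average of $\nabla f^J$, rounded to $L^{-1}\mathbb Z$. Its entries are bounded because $f$ is Lipschitz.

Put $j=J+i$, and let $\Delta_{J,i}(x)$ be $2^j$ times the difference in the statement. Apply Poincaré's inequality on cubes of generations $j$ and $J$, and then Parseval's identity. This gives
$$\begin{aligned}\|\Delta_{J,i}\|_2^2&\le C\big(4^j\|f-f^j\|_2^2+\|\nabla(f^j-f^J)\|_2^2+4^{-J}\|\nabla^2f^J\|_2^2+L^{-2}\big)\\&\le CL^{-2}+C\sum_{\xi\ne0}|\xi|^2|\hat f(\xi)|^2\min\big(1,2^{-J}|\xi|,2^{J+i}/|\xi|\big)^2.\end{aligned}$$
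For fixed $\xi$ and $i$, the squared minimum sums over $J$ to at most $Ci$. By (1), the average of $\|\Delta_{J,i}\|_2^2$ over $J\in[L/8,L/4]$ is at most $C\theta_i^2$. Hence, for some $J$, the function
$$\sum_{t<T}2^{-t}\Gamma_t^{-1}\sum_{i\in I_t}\omega_i\,\Delta_{J,i}(x)^2/\theta_i^2$$
has integral at most $C$.

The density of $X$ is at least $1/2$ on a set of measure at least $1/(2B)$. By Markov's inequality, the displayed function is bounded by a constant on a subset of measure at least $1/(4B)$. Some $Q_0$ contains its proportional share $\Omega$ of this subset. Markov's inequality with the weights $\omega_i$ gives the last claim. ∎

### 4.2 Trees and random surfaces

A *coded tree* is a rooted tree with ordered children, in which each non-root vertex $y$ has an integer *gap* $e(y)\ge0$. A first child has gap at least one. The gaps determine *levels* $j(y)$ as follows. The root has level $0$. For any other vertex, $j(y)-e(y)$ is the level of its preceding sibling, or of its parent if $y$ is a first child.

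A tuple of points in $[0,1]^k$ *realizes* the tree if its points can be identified with the vertices so that every child $y$ is within $2^{1-j(y)}$ of its parent. Levels increase strictly along descending paths. Therefore, for every $i$,
$$\text{each point is within }2^{1-i}\text{ of its last ancestor of level at most }i,\tag{2}$$
where a vertex counts as its own ancestor.

Every tuple of distinct points realizes a *net tree*, built as follows. Let $\mathcal N_0$ consist of the first point. Let $\mathcal N_j\supset\mathcal N_{j-1}$ be a maximal subset with pairwise distances greater than $2^{-j}$. Give each $y\in\mathcal N_j\setminus\mathcal N_{j-1}$ level $j$ and a parent in $\mathcal N_{j-1}$ within distance $2^{1-j}$. Order siblings by level.

Products over $y$ below omit the root. The following lemma converts integrals over tuples into sums over trees.

**Lemma 4.** *The $p$-tuples realizing a given coded tree have volume at most $p!\,C^p\prod_y2^{-kj(y)}$. Moreover, for $v\ge0$ and $\|v\|=\sup_{i\ge0}\sum_{e\ge0}v(i+e,e)$,*
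$$\sum_{\text{coded trees with }p\text{ vertices}}\ \prod_yv(j(y),e(y))\le4^p\|v\|^{p-1}.$$

*Proof.* There are $p!$ identifications of points with vertices, and each child lies in a cube of side $4\cdot2^{-j(y)}$ determined by its parent. There are at most $4^p$ ordered rooted trees. For each one, sum over the gaps in reverse depth-first order. ∎

Next we define the random surface. Fix a smooth $\psi$ that equals $1$ on $\{|x|\le2\}$ and vanishes on $\{|x|\ge3\}$. Let $(b_j)_{j\ge0}$ be positive and bounded, with consecutive ratios in $[1/2,2]$. Put $f=\zeta+\sum_{j\ge0}f_j$, where $\zeta$ is uniform on $[3/8,5/8]^m$ and
$$f_j(x)=b_j2^{-\alpha j}\sum_{z\in2^{-j}\mathbb Z^k\cap[0,1]^k}\Big(\zeta_{j,z,0}+\sum_{l=1}^k\zeta_{j,z,l}\,2^j(x-z)_l\Big)\psi(2^j(x-z)).\tag{3}$$
The vectors $\zeta_{j,z,l}$ are uniform on $[-1,1]^m$, and all these vectors are independent. Define
$$w(j,e)=2^{\kappa j}\Big(\sum_{i=0}^eb_{j-i}^2\,4^{(\alpha-1)i}\Big)^{-m/2}.\tag{4}$$
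The following density bound is the main estimate.

**Lemma 5.** *For distinct $x_1,\dots,x_p$ and any net tree of these points, the vector $(f(x_1),\dots,f(x_p))$ has a density bounded by*
$$C^p\prod_y2^{kj(y)}w(j(y),e(y)).$$
*The constant does not depend on $(b_j)$.*

*Proof.* The $m$ coordinates of $f$ are independent, so consider one of them. Condition on all generations more than two above the largest level. The heights are then an affine image, with matrix $M$, of a uniform point in a finite-dimensional cube. By Ball's theorem their density is at most $C^p\det(MM^\top)^{-1/2}$.

Order the points by level, respecting the order of siblings. Then $\det(MM^\top)^{1/2}=\prod\lambda_y$, where $\lambda_y$ is the distance from the row of $y$ to the span of the earlier rows. Equivalently, $\lambda_y$ is the largest value at $y$ of a function in our expansion that vanishes at all earlier points and whose coefficient vector has Euclidean norm one. For the root, the shift $\zeta$ gives $\lambda\ge c$.

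Fix a non-root $y$ with parent $u$, level $j$ and gap $e$, and put $\delta_i=b_i2^{-(\alpha-1)i}$. All earlier points are at distance greater than $2^{-j}$ from $y$. So a single bump of generation $j+2$ vanishes at all of them and has value at least $c2^{-j}\delta_j$ at $y$.

Call $u$ *isolated at $i$* if no other point of $\mathcal N_i$ is within $6\cdot2^{-i}$ of $u$. Suppose that $j-e\le i<j$ and that $u$ is isolated at $i$. We claim that no point earlier than $y$, other than $u$, lies within $4\cdot2^{-i}$ of $u$. By (2), the last ancestor in $\mathcal N_i$ of such a point would be $u$. The point would therefore be a child of $u$ of level greater than $i$, or a descendant of such a child. By the definition of the gap, the first such child is $y$. This proves the claim.

Choose a generation-$i$ grid point $z$ within $2^{-i}$ of $u$, and a coordinate $l$ with $|(y-u)_l|>2^{-j}$. Consider the function
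$$x\mapsto\delta_i\,(x-u)_l\,\psi(2^i(x-z)).$$
Its coefficient vector in (3) has norm at most $\sqrt2$. It vanishes at all earlier points, and its absolute value at $y$ is at least $\delta_i2^{-j}$.

Different generations use disjoint coefficients. Combining these functions gives
$$\lambda_y^2\ge c4^{-j}\Big(\delta_j^2+\sum_{\substack{j-e\le i<j\\u\text{ isolated at }i}}\delta_i^2\Big)\ge c\,C^{-\ell(y)}4^{-j}\sum_{i=j-e}^j\delta_i^2,\tag{5}$$
where $\ell(y)$ counts the generations in $[j-e,j)$ at which $u$ is not isolated. The second inequality holds because consecutive $\delta_i$ have bounded ratios.

It remains to show that $\sum_y\ell(y)\le Cp$. The pairs $(u,i)$ counted for different $y$ are distinct. If $u$ is not isolated at $i$, choose another point $u'\in\mathcal N_i$ within $6\cdot2^{-i}$ of $u$. Let $v$ be whichever of $u,u'$ has the larger level. Since $|u-u'|>2^{-j(v)}$, we have $j(v)\le i\le j(v)+2$.

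For each $v$ there are thus three choices of $i$. There are at most $13^k$ choices of $u\in\mathcal N_i$ within $6\cdot2^{-i}$ of $v$. Hence $\sum_y\ell(y)\le3\cdot13^kp$. Multiplying (5) over $y$ and over the $m$ coordinates gives the lemma. ∎

We use four profiles, with small constants $\tau,c_0>0$:

| case | parameters | $b_j$ |
|---|---|---|
| (a) | $\kappa<0$ | $c_02^{-\tau j}$ |
| (b) | $\kappa>0$ | $c_02^{-\tau\lvert j-L\rvert}$ |
| (c) | $\kappa=0$, $\alpha\notin\mathbb N$ | $c_0$ |
| (d) | critical | $c_0L^{-1/2}2^{-(j-3L)_+}$ |

The next lemma checks that these profiles give admissible surfaces.

**Lemma 6.** *Let $c_0$ be small enough, depending on $\tau$. In cases (a)–(c), $f\in\mathcal H$ and $f$ takes values in $[1/4,3/4]^m$. In case (d), with probability at least $1/2$, $f$ agrees with a function having these two properties on a set $\Omega_f$ of measure at least $1/2$.*

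*Proof.* Derivatives of $f_j$ of order $q\le\bar\alpha+2$ are bounded by $Cb_j2^{(q-\alpha)j}$. In (a) and (b), the Hölder norm of $f-\zeta$ is therefore at most $C\sum b_j\le Cc_0/\tau$. In (c), splitting the series at $2^{-j}\asymp|x-y|$ gives the bound $Cc_0$.

In (d), let $\Omega_f$ be the closed set on which all derivatives of order $\alpha$ of all partial sums $\sum_{j\le J}f_j$ are at most $c_1$ in absolute value. At a fixed point, these derivatives are sums of independent centered variables, and $\sum b_j^2\le4c_0^2$. Kolmogorov's maximal inequality gives $\mathbb P(x\notin\Omega_f)\le Cc_0^2/c_1^2$. For $c_0/c_1$ small, $|\Omega_f|\ge1/2$ with probability at least $1/2$.

Take $x\in\Omega_f$ and any $y$, and choose $J$ with $2^{-J-1}<|x-y|\le2^{-J}$. On the segment from $x$ to $y$, the order-$\alpha$ derivatives of $\sum_{j\le J}f_j$ are at most
$$c_1+C\sum_{j\le J}b_j2^j|x-y|\le Cc_1.$$
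So for a derivative of order $q\le\alpha-1$, the Taylor remainder of this partial sum is at most $Cc_1|x-y|^{\alpha-q}$. For $\sum_{j>J}f_j$, each term of the Taylor formula obeys the same bound, by a geometric sum. Whitney's theorem extends $f-\zeta$ from $\Omega_f$ with norm at most $Cc_1$. Take $c_1$ small. ∎

The last lemma controls clusters in a sparse sample. For a coded tree, put
$$E=\sum_ye(y),\qquad U=\sum_y(j(y)-L),\qquad U_+=\sum_y(j(y)-L)_+.$$

**Lemma 7.** *Let $\lambda,\gamma>0$. Take a $\mathrm{Bin}(n,\varepsilon)$ number of independent points with density at most $2$ on $[0,1]^k$, where $n\varepsilon\le2^{kL}$. There is $K=K(k,\lambda,\gamma)$ such that, with probability at least $1-\gamma$, every coded tree with $p$ vertices realized by some of these points satisfies*
$$U\le L+Kp+\lambda E,\qquad U_+\le K(p+E).\tag{6}$$

*Proof.* By Lemma 4, the expected number of subsets realizing a given tree is at most $C^p2^{k(L-U)}$. If the first inequality fails, this is at most $C^p2^{-kKp}2^{-k\lambda E}$. The sum over all trees and all $p$ is less than $\gamma/2$ for large $K$.

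For the second inequality, call a vertex an *anchor* if its level is at most $L$ and it has a child of level greater than $L$. The anchors and the vertices of level greater than $L$ form a forest rooted at the anchors, with $q\le p$ vertices. Let $\mathcal Q$ be the family of dyadic cubes of generations $0,\dots,L$ that contain an anchor, and let $h$ be its cardinality.

Fix $i\le L$. By (2), each anchor is within $2^{1-i}$ of a vertex $v$ that has level at most $i$ and has a child of level greater than $i$. Over all $i\ge0$, there are exactly $E$ pairs $(v,i)$ of this kind. Hence $h\le6^kE$. A violation of the second inequality therefore gives a forest with $U_+>K'(q+h)$, where $K'=6^{-k}K$.

We bound the expected number of such forests. The family $\mathcal Q$ is a rooted subtree of the dyadic tree, so it has at most $C^h$ possibilities. There are at most $4^q$ ordered forests. After sorting the roots by their generation-$L$ cubes, there are at most $2^{q+h}$ assignments of roots to cubes.

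Given these choices and the levels, each root contributes at most $2n\varepsilon2^{-kL}\le2$ to the expected count. Each other vertex contributes at most $C2^{-k(j(y)-L)}$. Summing over levels with $U_+>K'(q+h)$ bounds the total by
$$\sum_{q,h\ge1}C^{q+h}\,2^{-K'(q+h)/2}\Big(\sum_{i\ge1}2^{-i/2}\Big)^q.$$
This is less than $\gamma/2$ for large $K$. ∎

## 5 Proof of Theorems

### 5.1 Proof of Theorem 1

Let $A\ge C_1A_*$, with $C_1$ large. Three cases follow from Lemma 1.

- If $A_*=1$, use one net of small fixed radius. Its size is a constant.
- If $\kappa>0$, use one net of radius $r$, so that $M\le C2^{kL}$. Both $A^2r^{-m}$ and $A\sqrt n$ are at least $cC_12^{kL}$.
- If the parameters are critical and $\Gamma=L^{m/2}$, use the nets of Lemma 2. Since $\alpha m=k$, we have $A^2\sigma_j^{-m}\ge cC_1^22^{kj}$. Also $A\sqrt n\ge cC_1L^{-m/4}2^{kL}\ge C_12^{kj}$.

In each case the risk is at most $\gamma$. It remains to treat $\alpha=1$ and $k=m\in\{1,2\}$.

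**Reductions.** We may assume $A=C_1\Gamma^{-1/2}$. A stronger signal can be weakened by replacing a random fraction of the points with uniform ones, or by rescaling $Y$ and adding noise.

For point clouds, keep a $\mathrm{Poisson}(n/2)$ number of the points. Up to $o(1)$ in total variation, this gives a Poisson process of intensity $\frac n2((1-\varepsilon)\mathrm{Leb}+\varepsilon\nu)$. We may replace this intensity by $\frac n2(\mathrm{Leb}+\varepsilon\nu)$, since the squared Hellinger distance is $O(n\varepsilon^2)=o(1)$. In both models, extend the data to $[0,1]^k\times\mathbb R^k$ with independent null noise.

**The statistics.** Let $T$ be the smallest integer with $\exp(2^T)\ge L^7$. For $0\le t\le T$, put
$$h_t=\lfloor8^{-t-1}L^{u_t}\rfloor,\qquad u_t=\begin{cases}1&k=1,\\ \tfrac12+2^{-t-1}&k=2.\end{cases}$$
For $t<T$, let $I_t$ be the set of integers in $[2h_{t+1},h_t/2]$. Since $\omega_i\asymp(L/i)^{k/2}$, summation gives
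$$c^{t+1}\Gamma\le\Gamma_t\le C\Gamma,\qquad h_T\ge L^{1/3}.\tag{7}$$

For each pair $(J,G)$ allowed in Lemma 3, apply the shear $(x,x')\mapsto(x,x'-Gx)$. It preserves the noise. The signal remains in a bounded region, to which we restrict attention. A *level-$t$ cell* is a dyadic cube in $\mathbb R^{2k}$ of generation $J+h_t$.

For a level-$0$ cell $D$, let $V_D$ be its count or white noise integral, standardized under the null. These variables are independent. Under the alternative, their means are proportional to $A\nu(D)|D|^{-1/2}$ and lie in $[0,CA]$. Their variances are at most $1+2^{-cL}$, because $J+h_0\le3L/8$ and $\varepsilon\le C2^{-kL}$.

For $i\in I_t$, an *$i$-box* is the product of two dyadic cubes in $\mathbb R^k$, with sides $2^{-J-i}$ and $\theta_i2^{-J-i}$. It lies in one level-$(t+1)$ cell and consists of $\omega_i^{-1}2^{2k(h_t-i)}$ level-$t$ cells. For level-$t$ cells $D,D'$, define
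$$K_t(D,D')=\sum_{i\in I_t}\omega_i2^{ki}\,\mathbf 1\{D\ne D'\text{ lie in the same }i\text{-box}\}.$$
Put $\Xi_t=2^{k(2h_t-h_{t+1})}$. For a level-$(t+1)$ cell $P$, define
$$V_P=\frac1{\sqrt{8\Gamma_t}\,\Xi_t}\sum_{D,D'\subset P}K_t(D,D')V_DV_{D'}.\tag{8}$$
Variables at the same level are independent.

*Flag* a level-$T$ cell if $V_D\ge L^5$, and let $\ell=\lceil2\log_2L\rceil$. The test rejects if, for some $(J,G)$, a dyadic cube of generation $J+h_T-\ell$ contains at least $L$ flagged cells.

**Type I error.** For each $D$,
$$\sum_{D'}K_t(D,D')^2\le2\sum_{i\le i'}\omega_i2^{k(i+i')}2^{2k(h_t-i')}\le4\Gamma_t2^{2kh_t}.$$
A cell $P$ has $2^{2k(h_t-h_{t+1})}$ children. Thus the normalized matrix $\tilde K$ in (8) has squared Frobenius norm at most $1/2$. By induction, under the null all $V_D$ have mean zero and variance at most one.

A cell is therefore flagged with probability at most $L^{-10}$. Each cube examined contains at most $16L^8$ level-$T$ cells, so it causes rejection with probability at most $(16L^{-2})^L$. The test examines at most $2^{CL}$ cubes in all. Its type I error tends to zero.

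**Means under the alternative.** Take $J,G,Q_0,\Omega$ from Lemma 3. Call a dyadic cube in $\mathbb R^{2k}$ *active* if it has positive mass under the sheared signal. At all generations used here, at most $C$ active cubes lie over a given base cube in $\mathbb R^k$, by the Lipschitz property. All means $\mu_D=\mathbb EV_D$ are nonnegative, and they vanish on inactive cells.

Call a level-$t$ cell *good* if its base meets $\Omega$ and $\mu_D\ge a_t$. We show by induction that there are at least $p_t2^{kh_t}$ good cells, where
$$p_t\ge c^{t+1},\qquad a_0=cA,\qquad a_{t+1}=c^{t+1}\sqrt\Gamma\,a_t^2.\tag{9}$$
At level $0$, a constant fraction of the base cubes in $Q_0$ meet $\Omega$ in a constant fraction of their volume. Over each of them, some cell has mean at least $cA$.

For the induction step, put $H=2^{k(h_t-h_{t+1})}$. There are at most $C_22^{kh_{t+1}}$ active parents over $Q_0$, and each has at most $C_2H$ active children. With $p_{t+1}=p_t/(2C_2)$, at least $p_{t+1}2^{kh_{t+1}}$ parents therefore have $N\ge p_{t+1}H$ good children.

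Fix such a parent. Choose a point of $\Omega$ in the base of each good child, and let $N_i$ count the children for whose point $i$ is flat. Lemma 3 gives $\sum\omega_iN_i\ge\Gamma_tN/2$, and hence $\sum\omega_iN_i^2\ge\Gamma_tN^2/4$.

By flatness, these $N_i$ children lie in at most $C2^{kt/2}2^{k(i-h_{t+1})}$ of the $i$-boxes. Applying Cauchy–Schwarz to the box counts gives
$$\sum_{D,D'\text{ good}}K_t(D,D')\ge c\,2^{-kt/2}2^{kh_{t+1}}\Gamma_tN^2-\Gamma_tN2^{kh_t/2}\ge c^{t+1}\Gamma_t\Xi_t.$$
The subtracted term is negligible because $N2^{kh_{t+1}}\ge p_{t+1}2^{kh_t}$, while $h_t\ge L^{1/3}$ and $T=O(\log\log L)$. Together with (7) and (8), this proves (9).

Iterating (9) gives $\log(\sqrt\Gamma\,a_t)\ge2^t(\log C_1-C)$. For large $C_1$, it follows that $a_T\ge L^6$.

**Variances under the alternative.** Let $M_t$ and $v_t$ be the largest mean and variance at level $t$. An $i$-box contains at most $C2^{k(h_t-i)}$ active level-$t$ cells, so
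$$(K_t\mu)_D\le C\Gamma_t2^{kh_t}M_t.$$
This quantity vanishes unless $D$ lies in an active cube of generation $J+2h_{t+1}$. Such cells form at most a fraction $C2^{-kh_{t+1}}$ of the children of any parent. Consequently,
$$M_{t+1}\le C\sqrt\Gamma\,M_t^2,\qquad\|\tilde K\mu\|_2^2\le C\Gamma M_t^22^{-kh_{t+1}}.$$
Since $2^T=O(\log L)$, the first inequality gives $M_t\le L^{C'}$, where $C'$ depends on $C_1$.

The matrix $\tilde K$ is symmetric with zero diagonal, so
$$v_{t+1}\le v_t^2+4v_t\|\tilde K\mu\|_2^2\le v_t^2+v_t2^{-L^{1/4}}.$$
Thus $v_T\le2$, and each good level-$T$ cell is flagged with probability at least $1-CL^{-12}$.

Finally, some active cube of generation $J+h_T-\ell$ contains at least $cp_T2^{k\ell}\ge2L$ good cells. By Markov's inequality, at least half of them are flagged with probability tending to one. This proves Theorem 1. ∎

### 5.2 Proof of Theorem 2

Draw $f$ from (3) with the appropriate profile, taking $\tau\le1$ and, when $\kappa\ne0$, also $\tau m<|\kappa|$. In cases (a)–(c), let $\nu_f$ be the uniform signal. For small $c_0$, its $X$-marginal has density at most $2$ under either convention.

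In case (d), condition on the event in Lemma 6. Take $X$ uniform on $\Omega_f$, and add to $f(X)$ an independent uniform vector in $[-\eta,\eta]^m$. The conditioning at most doubles the bound in Lemma 5.

It suffices to show that the resulting mixture of alternatives is close to the null in total variation. We first record what (4) gives in each case.

- (a) $w(j,e)\le C2^{(\kappa+\tau m)j}$.
- (b) $w(j,e)\le C2^{\kappa j+\tau m|j-L|}$.
- (c) $w(j,e)\le C2^{-(\alpha-1)me}$.
- (d) For $j\le3L$, $w(j,e)\le CL^{m/2}2^{-(\alpha-1)me}$ if $\alpha\ge2$, and $w(j,e)\le C(L/(e+1))^{k/2}$ if $\alpha=1$.

Only $e\le j$ occurs. Therefore
$$\|w\|\le C\ \text{ in (a), (c)},\qquad\|w\mathbf 1_{j\le L}\|\le C2^{\kappa L}\ \text{ in (b)},\qquad\|w\mathbf 1_{j\le3L}\|\le C\Gamma\ \text{ in (d)}.\tag{10}$$

**White noise, or point clouds with $\eta\ge r_n$.** Here $r=\eta$. Let $g$ be an independent copy of $f$. The signal densities satisfy
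$$\langle\nu_f,\nu_g\rangle\le O:=Cr^{-m}\,\big|\{x:|f(x)-g(x)|\le2r\}\big|.$$
The second moment of the likelihood ratio is $\mathbb E\exp(A^2\langle\nu_f,\nu_g\rangle)$ in white noise. For point clouds it is $\mathbb E(1+\varepsilon^2(\langle\nu_f,\nu_g\rangle-1))^n$. Both are at most $\mathbb Ee^{A^2O}$.

Write $O^p$ as an integral over $p$-tuples. For each tuple, condition on $g$ and keep only the constraints at the points of $\mathcal N_L$. Apply Lemma 5 to these points and then Lemma 4 to the full net tree. This gives
$$\frac{\mathbb EO^p}{p!}\le C^p\|\tilde w\|^{p-1},\qquad\tilde w(j,e)=\begin{cases}w(j,e)&j\le L,\\ r^{-m}2^{-kj}&j>L.\end{cases}$$
The levels above $L$ contribute at most $C2^{\kappa L}$ to the norm. By (10), $\|\tilde w\|\le CA_*^{-2}$. Since $A_*\le1$, the chi-square divergence is at most
$$\sum_{p\ge1}(CA^2/A_*^2)^p.\tag{11}$$
This is arbitrarily small when $A/A_*$ is small.

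**Point clouds with $\eta<r_n$.** Let $I$ be the random set of indices drawn from the signal, and let $\pi$ be its law. Let $q_p$ be the joint density of $p$ signal points, averaged over $f$. It exists by Lemma 5.

Let $\mathcal P$ be a family of finite configurations in $[0,1]^k$ that is closed under taking subsets. Denote the observations by $Z_i=(X_i,X_i')$, and define the truncated likelihood ratio
$$\mathcal L=\sum_I\pi(I)\,q_{|I|}(Z_I)\,\mathbf 1\{X_I\in\mathcal P\}.$$
It is at most the full likelihood ratio, and $\mathbb E_0\mathcal L$ is the probability that the signal points lie in $\mathcal P$. It is therefore enough to make $1-\mathbb E_0\mathcal L$ and $(\mathbb E_0\mathcal L^2-1)_+$ small.

For two index sets $I,I'$, keep only the restriction $X_{I\cap I'}\in\mathcal P$ and integrate out the other points. Each index belongs to $I\cap I'$ independently with probability $\varepsilon^2$. Hence
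$$\mathbb E_0\mathcal L^2\le1+\sum_{p\ge1}\frac{A^{2p}}{p!}\int_{x\in\mathcal P}q_p^2.$$
The $x$-marginal of $q_p$ is at most $2^p$. Also, $q_p$ is at most $C^p$ times the bound in Lemma 5, since adding independent vertical noise cannot increase the supremum of a density. Lemma 4 now gives
$$\mathbb E_0\mathcal L^2-1\le\sum_{p\ge1}(CA^2)^p\sum_{\text{trees}}\ \prod_yw(j(y),e(y)),\tag{12}$$
where the inner sum is over net trees of $p$-point configurations in $\mathcal P$.

In cases (a) and (c), let $\mathcal P$ contain all configurations. By (10) and Lemma 4, the right side of (12) is bounded by (11).

In case (d), let $\mathcal P$ require all pairwise distances to exceed $2^{-3L}$. Since $n\asymp2^{2kL}$, this fails with probability at most $CA^2n2^{-3kL}=o(1)$. All levels are then at most $3L$, and (10) again gives (11).

In case (b), we have $\alpha>1$ by assumption, and $n\varepsilon=A\sqrt n\le2^{kL}$ when $A/A_*$ is small. Apply Lemma 7 with $\lambda=(\alpha-1)m/(4\kappa)$ and a small failure probability. Let $\mathcal P$ consist of the configurations satisfying its conclusion. The constant $K$ does not depend on $\tau$ or $c_0$, so we may choose these afterwards.

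Keeping only the term $i=e$ in (4) gives
$$w(j,e)\le C\,2^{\kappa j+\tau m|j-L|-(\alpha-1-\tau)me}.$$
We have $\sum_y|j(y)-L|=2U_+-U$. Using (6),
$$\begin{aligned}\log_2\prod_yw&\le Cp+\kappa L(p-1)+(\kappa-\tau m)U+2\tau mU_+-(\alpha-1-\tau)mE\\&\le Cp+\kappa Lp-\big[(\alpha-1)m-\kappa\lambda-\tau m(1+2K)\big]E.\end{aligned}$$
Choose $\tau$ so small that the bracket is at least $(\alpha-1)m/2$. By Lemma 4, the inner sum in (12) is then at most $(C2^{\kappa L})^p$. Since $A_*^{-2}\asymp2^{\kappa L}$, we obtain (11) once more.

**Uniform signals at critical parameters.** Use the profile $b_j=c_0L^{-1}2^{-(j-3L)_+}$. It has $\sum b_j\le4c_0$, so $f\in\mathcal H$ as in cases (a) and (b), and the signal can be taken uniform. Now $w(j,e)\le CL^m$ for $j\le3L$, so $\|w\mathbf 1_{j\le3L}\|\le CL^{m+1}$. Both arguments for case (d) apply with $L^{m+1}$ in place of $\Gamma$. This proves Theorem 2. ∎
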